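\documentclass[reqno]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{On Stewart's theorem for Lucas and Lehmer numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Stewart proved that, for large $n$, the $n$-th term of a Lucas or Lehmer sequence has a prime factor larger than $n\exp(\log n/(104\log\log n))$. We give a short proof which quotes no estimate for linear forms in logarithms, either $p$-adic or complex. It yields $75$ in place of $104$, for all $n$ beyond an effective bound which depends only on the underlying field.
\end{abstract}

\keywords{greatest prime factor, Lucas numbers, Lehmer numbers, Fermat quotients}

\maketitle

\section{Introduction}

Take complex numbers $\alpha$ and $\beta$ for which $(\alpha+\beta)^2$ and $\alpha\beta$ are non-zero integers and whose quotient is not a root of unity. The Lucas and Lehmer numbers attached to such a pair are products of the factors in
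$$
\alpha^n-\beta^n=\prod_{m\mid n}\Phi_m(\alpha,\beta),
$$
where $\Phi_m$ is the $m$-th cyclotomic polynomial in homogeneous form. These factors are integers for $m>2$. We write $P(N)$ for the greatest prime factor of an integer $N$, with $P(\pm1)=1$.

Work of Bang in 1886 and Zsigmondy in 1892 shows that $P(a^n-b^n)\geq n+1$ for integers $a>b>0$ and $n>2$. Their results were carried over to Lucas and Lehmer numbers by Carmichael, Ward, Schinzel, Stewart and others, and in 2001 Bilu, Hanrot and Voutier \cite{BHV} proved that every term of index $n>30$ has a primitive divisor, hence a prime factor at least $n-1$. Meanwhile Schinzel \cite{Sc1} had asked in 1962 for pairs $a,b$, outside certain special families, with $P(a^n-b^n)>2n$ for all large $n$, and Erd\H{o}s \cite{E} had conjectured in 1965 that $P(2^n-1)/n$ tends to infinity. Stewart \cite{St} settled both problems by proving that
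\begin{equation}\label{stewart}
P(\Phi_n(\alpha,\beta))>n\exp\Bigl(\frac{\log n}{104\log\log n}\Bigr)
\end{equation}
once $n$ exceeds an effective bound depending on the discriminant of $\mathbb{Q}(\alpha/\beta)$ and on the number of prime factors of $\alpha\beta$.

In 2022 Bilu, Gun and Hong \cite{BGH} made the bound on $n$ explicit and removed its dependence on $\alpha\beta$, with a larger constant than $104$. Hong \cite{H} then treated quadratic numbers of arbitrary norm. Recently Jaswal \cite{J} obtained the lower bound $n^{3/2-\varepsilon}$ for almost all $n$. As far as we know, every proof of an estimate of the shape \eqref{stewart} for all large $n$ has rested on the long and difficult paper of Yu \cite{Y} on linear forms in many $p$-adic logarithms. The two-logarithm estimate of Yamada \cite{Ya} suffices for the conjecture of Erd\H{o}s but, as is explained in \cite{St}, it gains less than a factor of $\log n$.

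Our aim is to prove \eqref{stewart} directly. We obtain it in a slightly stronger form.

\begin{thm}\label{thm1}
Suppose that $(\alpha+\beta)^2$ and $\alpha\beta$ are non-zero integers and that $\alpha/\beta$ is not a root of unity. Then
$$
P(\Phi_n(\alpha,\beta))>n\exp\Bigl(\frac{\log n}{75\log\log n}\Bigr)
$$
for all $n>C$, where $C$ can be computed effectively from the discriminant of $\mathbb{Q}(\alpha/\beta)$.
\end{thm}

We quote only the basic properties of heights, Siegel's lemma over $\mathbb{Z}$ and the prime number theorem for one fixed progression. Yu's theorem is not used. Nor are Baker's estimate, class field theory, the Chebotarev density theorem or the Brun--Titchmarsh inequality, all of which enter in \cite{St}.

As in \cite{St}, the main task is to bound the power of a prime $p$ which divides $\gamma^n-1$, where $\gamma=\alpha/\beta$. This is done in Lemma \ref{key}. For integers it gives the following version of Theorem 2 of \cite{St}, where the constant is $52$.

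\begin{thm}\label{thm2}
There is an effective absolute constant $C_1$ such that
$$
\ord_p(a^n-b^n)<p\exp\Bigl(-\frac{\log p}{37\log\log p}\Bigr)\log a+\ord_pn
$$
for all integers $a>b>0$ and $n\geq1$ and all primes $p>C_1$ not dividing $ab$.
\end{thm}

We retain Stewart's idea of bringing in auxiliary numbers $\theta_1,\dots,\theta_k$ of small height, with $k$ of order $\log p/\log\log p$. If $\gamma$ is $p$-adically very near a root of unity, then multiplying $\theta_1^{x_1}\cdots\theta_k^{x_k}$ by $\gamma^r$ changes its residue class but hardly changes its $p$-adic logarithm. Exponents $r<p/5^k$ suffice to move about one in $5^k$ of these products into a single class. That is enough to form an exponential sum with a zero of high order at the origin. We extrapolate to the point $1/2$ and take a trace, which deletes the terms that are not squares. After seven such steps the remaining terms are so sparse that an explicit polynomial isolates one of them, and this is a contradiction.

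The devices involved are those of the Gelfond--Baker method, on which \cite{Y} is also built. Descent by extraction of roots goes back to Baker and Stark \cite{BS}, and the form with square roots and geometrically decreasing losses is found in Cijsouw and Waldschmidt \cite{CW}. Binomial polynomials were introduced by Fel'dman \cite{F}, and the selection of a residue class by the box principle occurs in \cite{BL} and \cite{Y}. Our contribution is to observe how little of the method this problem needs. The auxiliary function is defined by rational equations at a single point, the number of descents is bounded, $\gamma$ is subject to no Kummer condition, and no zero estimate is required at the end.

When $\gamma$ is not real we also need a weak lower bound for $|\gamma^n-1|$. Much sharper bounds are classical, but we include a proof, in Lemma \ref{arch}, so that no transcendence estimate is taken on trust. The counting argument in \S5 is Stewart's.

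\section{Preliminary lemmas}

By symmetry we may take $|\alpha|\geq|\beta|$. Put $\gamma=\alpha/\beta$, $K=\mathbb{Q}(\gamma)$ and $\delta=[K:\mathbb{Q}]$. Since $\gamma+\gamma^{-1}$ is rational, $K=\mathbb{Q}(\sqrt d)$ with $d$ square-free, and either $\delta=d=1$, or $\delta=2$ and $\gamma$ has norm $1$. Throughout, the word ``large'' and the symbols $O$ and $o$ refer to effective estimates which depend at most on $d$.

Given a prime $p$ we fix an embedding of $\overline{\mathbb{Q}}$ in $\overline{\mathbb{Q}}_p$. It determines a prime $\wp$ of $K$ and a valuation $\ord_p$ with $\ord_pp=1$. Consider the $\wp$-adic units of $K$, restricted to those of norm $1$ if $\delta=2$. Their residues modulo $\wp$ lie in a group of order $p-1$ or $p+1$. This group is the kernel of the norm from $\mathbb{F}_{p^2}^\times$ to $\mathbb{F}_p^\times$ when $\delta=2$ and $p$ is inert, and is $\mathbb{F}_p^\times$ otherwise.

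Let $h$ be the absolute logarithmic height, see \cite[\S1.5]{BG}. Liouville's inequality states that for a non-zero algebraic number $\xi$
\begin{equation}\label{liou}
\max\bigl(-\log|\xi|,\ \ord_p\xi\cdot\log p\bigr)\leq[\mathbb{Q}(\xi):\mathbb{Q}]\,h(\xi).
\end{equation}
Next let $\xi=\sum_xa_x\zeta_x\eta_0^{x_0}\cdots\eta_k^{x_k}$ be non-zero, where the $a_x$ are integers, the $\zeta_x$ are roots of unity, the $\eta_i$ are non-zero algebraic numbers and the exponent $x_i$ is an integer confined to an interval of length $D_i$ containing $0$. The triangle inequality at each place, with $h(\eta_i^{-1})=h(\eta_i)$, gives
\begin{equation}\label{hsum}
h(\xi)\leq\log\sum_x|a_x|+\sum_iD_ih(\eta_i).
\end{equation}

A quotient of two algebraic integers, all of whose conjugates have modulus at most $A$, has height at most $\log A$. The conjugates of the algebraic integers $\alpha$ and $\beta$ lie among $\pm\alpha,\pm\beta$. Moreover either $\gamma$ is not a unit, or it is a real unit with $|\gamma+\gamma^{-1}|\geq3$, and in both cases $\delta h(\gamma)\geq\log2$. Hence
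\begin{equation}\label{hgamma}
1/3<h(\gamma)\leq\log|\alpha|.
\end{equation}

Finally, $(\alpha-\zeta\beta)(\alpha-\zeta^{-1}\beta)=(\alpha+\beta)^2-(2+\zeta+\zeta^{-1})\alpha\beta$. So for $n>2$ the number $\Phi_n(\alpha,\beta)$ is a form of degree $\varphi(n)/2$ in $(\alpha+\beta)^2$ and $\alpha\beta$, with integer coefficients and monic in the first variable. Our first lemma is a weak version of a classical fact.

\begin{lem}\label{cyc}
Assume that $(\alpha+\beta)^2$ and $\alpha\beta$ are coprime, that $n>36$ and that the prime $p$ divides $\Phi_n(\alpha,\beta)$. Then $p\nmid\alpha\beta$ and $\ord_p\Phi_n(\alpha,\beta)\leq\ord_p(\gamma^n-1)$. If $p\nmid n$ then $p\equiv\pm1\pmod n$, and if $p\mid n$ then $\ord_p\Phi_n(\alpha,\beta)=1$.
\end{lem}

\begin{proof}
The preceding remark shows that $p\nmid\alpha\beta$. Thus $\ord_p\Phi_n(\alpha,\beta)=\ord_p\Phi_n(\gamma)\leq\ord_p(\gamma^n-1)$. Write $n=mp^a$ with $p\nmid m$. Modulo $p$ the polynomial $\Phi_n$ is a power of $\Phi_m$, so $\gamma$ has order $m$ modulo $\wp$, and $m$ divides $p-1$ or $p+1$. This deals with $a=0$.

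Let $a\geq1$ and $\rho=\gamma^{n/p}$. If $\sigma\in K$ and $\sigma\equiv1\pmod\wp$ then $1+\sigma+\dots+\sigma^{p-1}\equiv0\pmod\wp$. Starting from $\gamma^m$ we deduce that $\ord_p(\rho-1)\geq a/2$. This exceeds $1/(p-1)$, because $n>36$ forces $a\geq3$ when $p\leq3$. Therefore $\ord_p(\rho-\zeta)=\ord_p(1-\zeta)=1/(p-1)$ for each primitive $p$-th root of unity $\zeta$, and $\ord_p\Phi_p(\rho)=1$. As $\Phi_n(z)$ divides $\Phi_p(z^{n/p})$ in $\mathbb{Z}[z]$, we are done.
\end{proof}

\begin{lem}\label{siegel}
Let $A\geq1$. A system of at most $N/2$ homogeneous linear equations in $N$ unknowns, with integer coefficients of modulus at most $A$, has a non-zero solution in integers of modulus at most $NA$.
\end{lem}

\begin{proof}
This is Siegel's lemma, see \cite[Lemma 2.9.1]{BG}.
\end{proof}

We now construct the auxiliary numbers. Quotients of conjugates were used for this purpose in \cite{St}. From \cite{BGH} we take the ideas of allowing non-principal primes and of discarding one number to gain uniformity in $\gamma$.

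\begin{lem}\label{aux}
For large $k$ there are $\theta_1,\dots,\theta_k$ in $K^\times$, of norm $1$ if $\delta=2$, with the following properties.
\begin{itemize}
\item[(i)] Each $\theta_i$ is a unit at all primes $p>k^2$, and $\delta h(\theta_i)\leq(1+o(1))\log k$.
\item[(ii)] If $r,x_1,\dots,x_k$ are integers and $\gamma^r\theta_1^{x_1}\cdots\theta_k^{x_k}$ is a $128$-th power in $K$, then $128$ divides every $x_i$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\ell_0,\dots,\ell_k$ be the first $k+1$ primes congruent to $1$ modulo $4|d|$. By the prime number theorem for this progression \cite[Chapter 20]{D} they are $O(k\log k)$. Let $\mathfrak{l}_i$ be a prime of $K$ above $\ell_i$; it is unramified.

If $\delta=1$ put $\theta_i=\ell_i$. If $\delta=2$, quadratic reciprocity provides an integer $s$ with $s^2\equiv d\pmod{\ell_i}$. By the box principle $\ell_i$ divides $a+bs$ for some integers $a,b$, not both zero, with $|a|,|b|\leq\sqrt{\ell_i}$. Then $a^2-db^2=c\ell_i$ with $0<|c|\leq1+|d|$, so no $\ell_j$ divides $c$. Put $\theta_i=(a+b\sqrt d)/(a-b\sqrt d)$. In either case $\delta h(\theta_i)\leq\log\ell_i+O(1)$ and (i) holds. Further $\theta_i$ has order $\pm1$ at $\mathfrak{l}_i$ and order $0$ at $\mathfrak{l}_j$ for $j\neq i$.

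Let $m_i$ be the order of $\gamma$ at $\mathfrak{l}_i$. Renumber so that $\ord_2m_0\leq\ord_2m_i$ for all $i$, with $\ord_20=\infty$, and discard $\theta_0$. Under the hypothesis of (ii), $128$ divides $rm_0$, and hence every $rm_i$. It also divides the order $rm_i\pm x_i$ at $\mathfrak{l}_i$, and (ii) follows.
\end{proof}

\section{An estimate for $p$-adic exponential sums}

Let $p\geq101$ be unramified in $K$ and let $\mathcal{O}$ be the ring of integers of the completion $K_\wp$. The $p$-adic logarithm $\log_p$ is a homomorphism from $\mathcal{O}^\times$ to $p\mathcal{O}$. It maps $1+p\mathcal{O}$ isometrically onto $p\mathcal{O}$, with inverse the exponential. For $w\in1+p\mathcal{O}$ and $z\in\mathbb{Z}_p$ the symbol $w^z$ always means $\exp(z\log_pw)$.

Let $X$ be a finite subset of $\mathbb{Z}^k$ and for $x\in X$ let $c_x\in\mathbb{Z}$ and $w_x\in1+p\mathcal{O}$. To each polynomial $Q$ in $k$ variables over $K_\wp$ we attach the function
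\begin{equation}\label{fQ}
f_Q(z)=\sum_{x\in X}c_xQ(x)w_x^z\qquad(z\in\mathbb{Z}_p).
\end{equation}
We call $z$ a \emph{$T$-zero for $X$} if $f_Q(z)=0$ for all $Q$ of total degree at most $T$. By linearity it is enough to check this for the \emph{binomial products}
$$
Q(x)=\binom{x_1}{\kappa_1}\cdots\binom{x_k}{\kappa_k},\qquad\kappa_1+\dots+\kappa_k\leq T.
$$
The next result is a form of the $p$-adic Schwarz lemma.

\begin{lem}\label{schwarz}
Let $M$ and $t$ be positive integers. Suppose that some polynomial $\psi$ of degree at most $1$, with coefficients in $p\mathcal{O}$, satisfies $\ord_p(\log_pw_x-\psi(x))\geq Mt$ for all $x\in X$. Suppose also that there are $M$ $T$-zeros for $X$ which are distinct modulo $p$. Then
$$
\ord_pf_Q(z)\geq0.99Mt
$$
for every $z\in\mathbb{Z}_p$ and every binomial product $Q$ of degree at most $T-t$.
\end{lem}

\begin{proof}
Let $I$ be the ideal of elements of $\mathcal{O}$ of order at least $0.99Mt$, and put
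$$
g(z)=\sum_{x\in X}c_xQ(x)e^{\psi(x)z}.
$$
For $z\in\mathbb{Z}_p$ we have $e^{\psi(x)z}\equiv w_x^z$, and so $g(z)\equiv f_Q(z)$, modulo $I$. Since
$$
\ord_p(\psi(x)^m/m!)\geq m-m/(p-1)\geq0.99m,
$$
the power series $g$ reduces modulo $I$ to a polynomial $\bar g$ of degree less than $Mt$. If $a$ is one of the given $T$-zeros and $0\leq m<t$, then
$$
\frac{g^{(m)}(a)}{m!}=\sum_{x\in X}c_xQ(x)\frac{\psi(x)^m}{m!}e^{\psi(x)a}\equiv f_{Q\psi^m/m!}(a)=0\pmod I.
$$
Thus $(z-a)^t$ divides $\bar g$. These $M$ divisors are pairwise comaximal in $(\mathcal{O}/I)[z]$, so their product divides $\bar g$. The product is monic of degree $Mt$, whence $\bar g=0$.
\end{proof}

\section{Further preliminaries}

We first bound $|\Phi_n(\alpha,\beta)|$ from below. The following lemma is a weak form of known estimates for two logarithms. We prove it with Laurent's interpolation determinant \cite{L} and the zero lemma argument of \cite{LMN}.

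\begin{lem}\label{arch}
If $n$ is large and $1\leq m\leq n$ then $\log|1-\gamma^{-m}|\geq-2(\log n)^8h(\gamma)$.
\end{lem}

\begin{proof}
If $\gamma$ is real then $|1-\gamma^{-m}|\geq1-|\gamma|^{-1}\geq e^{-2h(\gamma)}/4$ by \eqref{liou}, which is enough. Otherwise $|\gamma|=1$, and $|1-\gamma^{-m}|\geq|\gamma-\zeta|$ for an $m$-th root of unity $\zeta$ nearest to $\gamma$. Write $\zeta=e^{2\pi ia/q}$ with $0\leq a<q\leq n$ and $(a,q)=1$, and put
$$
L=\lfloor(\log n)^2\rfloor,\qquad S=\lceil L^2h(\gamma)\rceil,\qquad N=L^2S.
$$
It suffices to rule out the inequality $|\gamma-\zeta|\leq e^{-N}$, so assume that it holds. Then $|\gamma^q-1|\leq ne^{-N}$, and \eqref{liou} gives $N-\log n\leq2qh(\gamma)+\log4$. Hence $q\geq2L^2$, and the integers $ra+sq$ with $0\leq r<2L^2$ and $0\leq s<S$ are distinct. By \eqref{hgamma} they lie in $[0,7qS]$. Consider the matrix with entries
$$
\binom{ra+sq}{j}\gamma^{rl},
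$$
with a row for each such pair $(r,s)$ and a column for each of the $N$ pairs $(j,l)$ with $0\leq j<LS$ and $0\leq l<L$.

The columns are independent. If not, there are non-zero polynomials $A_l$ of degree less than $LS$, indexed by a non-empty set $\Lambda\subseteq\{0,\dots,L-1\}$, with $\sum_{l\in\Lambda}A_l(ra+sq)\gamma^{rl}=0$ for every row. The polynomial
$$
\det\bigl(A_l(z+ba)\gamma^{bl}\bigr)_{0\leq b<|\Lambda|,\ l\in\Lambda}
$$
has degree less than $N$. It is not zero, as its leading coefficient is a non-zero multiple of the Vandermonde determinant of the $\gamma^l$. Yet it vanishes at the $N$ points $ra+sq$ with $r<L^2$, where the vector $(\gamma^{rl})_l$ lies in the kernel. This is impossible, and so our matrix has an $N\times N$ submatrix $W$ with $\det W\neq0$.

On the disc $|z|\leq21qS$ the functions $F_{j,l}(z)=\binom zje^{2\pi ilz/q}$ are bounded by
$$
B=\binom{21qS+LS}{LS}e^{42\pi LS}=e^{O(LS\log n)}=e^{o(N)}.
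$$
Each entry of $W$ is within $2L^3Be^{-N}$ of the corresponding value $F_{j,l}(ra+sq)=\binom{ra+sq}{j}\zeta^{rl}$. Let $0\leq\nu<N$. By Cauchy's inequalities this value changes by at most $2B3^{-\nu}$ if we keep only the terms of degree less than $\nu$ in the Taylor series of $F_{j,l}$ at $0$. Thus $W$ differs from a matrix of rank at most $\nu$ by at most $e^{-\nu+o(N)}$ in each entry. The $(\nu+1)$-th largest singular value of $W$ is therefore at most $Ne^{-\nu+o(N)}$, and on multiplying we get
$$
\log|\det W|\leq-N^2/2+o(N^2).
$$
But \eqref{hsum} gives $h(\det W)\leq N\log(NB)+2L^3Nh(\gamma)=o(N^2)$, which contradicts \eqref{liou}.
\end{proof}

\begin{lem}\label{size}
For large $n$ we have $\log|\Phi_n(\alpha,\beta)|\geq\frac12\varphi(n)h(\gamma)$.
\end{lem}

\begin{proof}
As in \cite{Sc2} and \cite{St} we start from the identity
$$
\log|\Phi_n(\alpha,\beta)|=\varphi(n)\log|\alpha|+\sum_{m\mid n}\mu(n/m)\log|1-\gamma^{-m}|.
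$$
The sum has at most $2\sqrt n$ terms and $|1-\gamma^{-m}|\leq2$, so by Lemma \ref{arch} it is $O(\sqrt n(\log n)^8h(\gamma))$. Now use \eqref{hgamma} and the elementary estimate $n/\varphi(n)=O(\log n)$.
\end{proof}

We come to the main step. It does not depend on the last two lemmas.

\begin{lem}\label{key}
If $p$ is a large prime which does not divide $\alpha\beta$ then, for every $n\geq1$,
$$
\ord_p(\gamma^n-1)<p\exp\Bigl(-\frac{\log p}{37\log\log p}\Bigr)h(\gamma)+\ord_pn.
$$
\end{lem}

\begin{proof}
Being large, $p$ is unramified in $K$. Put $E=\ord_p\log_p\gamma$. Then $\ord_p(\gamma^n-1)$ equals $E+\ord_pn$ if $\gamma^n\equiv1\pmod\wp$, and is zero otherwise. Put
$$
k=\Bigl\lfloor\frac{\log p}{33\log\log p}\Bigr\rfloor,\qquad R=\lfloor p/5^k\rfloor,\qquad D=2^{11}\lceil Rh(\gamma)\rceil,
$$
and note that $5^k=p^{o(1)}$. We have $2^kD\leq2^{12}(2/5)^kp\,h(\gamma)$ and $\log(5/2)>33/37$, so it is enough to prove that $E<2^kD$. Suppose instead that
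\begin{equation}\label{Ebig}
E\geq2^kD.
\end{equation}
The order of $\gamma$ modulo $\wp$ then exceeds $R$, since otherwise \eqref{liou} would give $E\log p\leq2Rh(\gamma)+\log4<D$.

\smallskip
\emph{The auxiliary sum.} Take $\theta_1,\dots,\theta_k$ from Lemma \ref{aux} and write $\theta^x=\theta_1^{x_1}\cdots\theta_k^{x_k}$. As $r$ runs over $\{0,\dots,R-1\}$ and $x$ over $\{0,\dots,D-1\}^k$, the numbers $\gamma^r\theta^x$ fall into at most $p+1$ classes modulo $\wp$. Choose a class which arises from the most pairs $(r,x)$. Within it $x$ determines $r=r(x)$, because the order of $\gamma$ exceeds $R$. So the set $X$ of those $x$ which occur satisfies
$$
|X|\geq RD^k/(p+1)\geq\tfrac12(D/5)^k.
$$
Put $T_0=kD/14$. The number of binomial products of degree at most $T_0$ is
$$
\binom{\lfloor T_0\rfloor+k}{k}\leq\bigl(e(D/14+1)\bigr)^k\leq(0.195D)^k\leq|X|/2.
$$
On $X$ every binomial product takes integer values between $0$ and $2^{kD}$, and $|X|\leq2^{kD}$. By Lemma \ref{siegel} there are integers $c_x$, not all zero, such that $|c_x|\leq4^{kD}$ and
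\begin{equation}\label{start}
\sum_{x\in X}c_xQ(x)=0\qquad\text{whenever }\deg Q\leq T_0.
\end{equation}

Fix $y\in X$ with $c_y\neq0$ and put
$$
w_x=\gamma^{r(x)-r(y)}\theta^{x-y},\qquad\psi(x)=\sum_{i=1}^k(x_i-y_i)\log_p\theta_i.
$$
For $x\in X$ we have $w_x\equiv1\pmod\wp$ and, by \eqref{Ebig},
\begin{equation}\label{linear}
\ord_p(\log_pw_x-\psi(x))\geq2^kD.
\end{equation}
Let $X_j$ be the set of $x\in X$ for which the $p$-adic number $w_x^{1/2^j}$ lies in $K$. Then $X=X_0\supseteq X_1\supseteq\cdots$, and each $X_j$ contains $y$ since $w_y=1$. Let $f_{j,Q}$ be the sum \eqref{fQ} taken over $X_j$. For $0\leq j\leq6$ define the integer $t_j$ and the number $T_{j+1}$ by
$$
t_j=D/2^{j+5},\qquad T_{j+1}=T_j-(k+2)t_j.
$$

Let $0\leq j\leq6$, let $Q$ be a binomial product and let $z\in\mathbb{Z}[1/2]$. We apply \eqref{hsum} with $\eta_0,\dots,\eta_k$ any determinations of the $z$-th powers of $\gamma,\theta_1,\dots,\theta_k$. Since $\sum|c_xQ(x)|\leq16^{kD}$, Lemma \ref{aux}(i) gives
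$$
\delta h(f_{j,Q}(z))\leq2kD\log16+|z|\bigl(2Rh(\gamma)+(1+o(1))Dk\log k\bigr).
$$
Here $Rh(\gamma)\leq D=2^{j+5}t_j$, $k=o(\log p)$ and $k\log k\leq(\log p)/33$. As $32/33<0.98$, it follows for large $p$ that
\begin{equation}\label{height}
\delta h(f_{j,Q}(z))\leq0.98\max(1,2^j|z|)\,t_j\log p.
\end{equation}

We shall show that for $j=0,\dots,7$ there is a $T_j$-zero for $X_j$. For $j=0$ the origin will do, by \eqref{start}. Assume the assertion for some $j\leq6$.

\smallskip
\emph{Extrapolation.} We claim that for $i=0,\dots,k+1$ there are $2^i$ points, distinct modulo $p$, which are $(T_j-it_j)$-zeros for $X_j$. The case $i=0$ is our assumption. Suppose that the claim holds for some $i\leq k+1$. Since $2^it_j\leq2^kD$, we obtain from \eqref{linear} and Lemma \ref{schwarz} that
\begin{equation}\label{small}
\ord_pf_{j,Q}(z)\geq0.99\cdot2^it_j\qquad(z\in\mathbb{Z}_p)
\end{equation}
for all binomial products $Q$ of degree at most $T_j-(i+1)t_j$. If $z=m/2^j$ with $m$ an integer and $|m|\leq2^i$, then $f_{j,Q}(z)$ lies in $K$, and \eqref{liou}, \eqref{height} and \eqref{small} force it to vanish. There are more than $2^{i+1}$ such points, and they are distinct modulo $p$ because $2^{k+2}<p$. The claim follows, and so does \eqref{small} with $i=k+1$.

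\smallskip
\emph{Descent.} Now take $z=1/2^{j+1}$ and let $F$ be the field generated over $K$ by the numbers $w_x^z$ with $x\in X_j$. The corresponding $w_x$ generate a subgroup of $\langle\gamma,\theta_1,\dots,\theta_k\rangle$, and $k+1$ elements suffice to generate such a subgroup. For each of these elements $w$ the square of $w^z$ lies in $K$. Hence $[F:\mathbb{Q}]\leq2^{k+1}\delta$. By \eqref{liou}, \eqref{height} and \eqref{small} with $i=k+1$,
$$
\sum_{x\in X_j}c_xQ(x)w_x^z=0
$$
for all binomial products $Q$ of degree at most $T_{j+1}$. Take the trace from $F$ to $K$. A term with $x\in X_{j+1}$ is multiplied by $[F:K]$. For any other term $w_x^z$ lies outside $K$ and has its square in $K$, so its trace is zero. Thus $z$ is a $T_{j+1}$-zero for $X_{j+1}$, and the induction on $j$ is complete.

\smallskip
\emph{The contradiction.} We now have a $T_7$-zero $z$ for $X_7$, and for large $k$
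$$
T_7>kD/14-(k+2)D/16>kD/128.
$$
If $x\in X_7$ then $w_x$ is a $128$-th power in $K$, so $x\equiv y\pmod{128}$ by Lemma \ref{aux}(ii). The polynomial
$$
Q(x)=\prod_{i=1}^k\ \prod_{\substack{0\leq a<D,\ a\neq y_i\\ a\equiv y_i\ (\mathrm{mod}\ 128)}}(x_i-a)
$$
has degree less than $kD/128$ and vanishes at every point of $X_7$ except $y$. Therefore $0=f_{7,Q}(z)=c_yQ(y)\neq0$, and \eqref{Ebig} is false.
\end{proof}

\section{Proof of Theorem 1}

Let $n$ be large. Dividing $\alpha$ and $\beta$ by $\sqrt g$, where $g=\gcd((\alpha+\beta)^2,\alpha\beta)$, leaves $\gamma$ unchanged and divides the non-zero integer $\Phi_n(\alpha,\beta)$ by $g^{\varphi(n)/2}$. It is therefore enough to treat the case $g=1$, in which Lemma \ref{cyc} applies.

Put $u=\log n/\log\log n$ and $Y=ne^{u/75}$, and suppose that $P(\Phi_n(\alpha,\beta))\leq Y$. By Lemma \ref{cyc} the primes dividing $n$ contribute at most $\log n$ to $\log|\Phi_n(\alpha,\beta)|$. Any other prime factor $p$ of $\Phi_n(\alpha,\beta)$ is congruent to $\pm1$ modulo $n$, so there are at most $3Y/n$ of them. Each satisfies $n-1\leq p\leq Y$, whence $\log p\leq2\log n$ and $\log p/\log\log p\geq u-1$. By Lemmas \ref{cyc} and \ref{key},
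$$
\ord_p\Phi_n(\alpha,\beta)\leq2Ye^{-u/37}h(\gamma).
$$
We sum over these primes and compare the result with Lemma \ref{size}. Since $1/37-2/75=1/2775$, we find that
$$
\tfrac12\varphi(n)h(\gamma)\leq\log n+12ne^{-u/2775}h(\gamma)\log n.
$$
But $h(\gamma)>1/3$, $n/\varphi(n)=O(\log n)$, and $e^{u/2775}$ grows faster than any power of $\log n$. So the last inequality fails for all $n$ beyond an effective bound depending only on $d$, and Theorem \ref{thm1} is proved.

\section{Proof of Theorem 2}

Take $\alpha=a$ and $\beta=b$, so that $d=1$ and all our constants are absolute. For $p\nmid ab$ we have $\ord_p(a^n-b^n)=\ord_p(\gamma^n-1)$, and $h(\gamma)\leq\log a$ by \eqref{hgamma}. The theorem is thus a special case of Lemma \ref{key}.

\end{document}
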